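\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\bF}{\overline{F}_R}
\newcommand{\hH}{\widehat{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\begin{frontmatter}
\title{Joint tails of correlation mixtures of elliptical copulas:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manner and Segers showed that a Gaussian copula whose correlation is random, smaller than one but not bounded away from one, is nearly asymptotically dependent. We determine exactly which elliptical families share this property, and exactly which ones always produce a penultimate tail dependence coefficient that vanishes and varies slowly. For the latter families, the Ledford--Tawn limit of the joint tail exists if and only if the Laplace transform of the mixing distribution varies regularly or rapidly, and the possible limits form an explicit one-parameter family. Outside the rapidly varying case, the criterion extends to every dimension and to every radius in the Gumbel domain of attraction. In the rapidly varying case and in dimension three or more, no criterion in terms of the mixing distribution alone exists. For bivariate Gaussian copulas we also find the exact rate of decay under an arbitrary mixing distribution.
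\end{abstract}
\end{frontmatter}

\section{Introduction}\label{Sec:intro}

Correlations between asset returns move over time \cite{E02}, and one way to allow for this is to let a latent process drive the parameter of an elliptical copula. In the Stochastic Correlation Auto-Regressive (SCAR) model of \cite{HM12}, for instance, the Fisher transform of the correlation $\rho$ is a stationary Gaussian autoregression, so that at any given time
\begin{equation}\label{E:SCAR}
  \frac12 \log \frac{1+\rho}{1-\rho} \ \text{ is normal with mean $m$ and variance $\sigma^2>0$.}
\end{equation}
The unconditional copula $C$ is then a correlation mixture of elliptical copulas.

Let $\lambda(u)=u^{-1}C(u,u)$ be the coefficient of penultimate tail dependence. Manner and Segers \cite[Proposition~4]{MS11} proved that if the conditional copula is Gaussian, and if $\rho<1$ almost surely while its upper endpoint is $1$, then
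\begin{equation}\label{E:NAD}
  \lambda(u)\to0 \quad\text{and}\quad u^{-\eps}\lambda(u)\to\infty \ \text{ for all } \eps>0, \qquad u\downarrow0.
\end{equation}
This behavior is called \emph{near asymptotic dependence}; it also occurs for Archimedean copulas \cite{CS09}. It says that the index $\eta$ of Ledford and Tawn \cite{LT96} equals one. It does not give the size of $\lambda(u)$. Nor does it tell us whether the joint tail model of \cite{LT97} applies, that is, whether the limit
\begin{equation}\label{E:b}
  b(w)=\lim_{u\downarrow0}\frac{C(uw)}{C(u\one)}, \qquad w\in(0,\infty)^d, \quad \one=(1,\dots,1),
\end{equation}
exists. Here $d$ is the dimension, which is two unless stated otherwise. The limit \eqref{E:b} is the basis of extrapolation under asymptotic independence and is closely tied to hidden regular variation \cite{R02}. Our main findings are these:
\begin{enumerate}
\item The elliptical families for which \eqref{E:NAD} holds under all such mixing distributions can be identified exactly. So can the smaller class, which contains the Gaussian family, for which $\lambda(u)$ is also slowly varying.
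\item In this smaller class, a single condition on the mixing distribution is necessary and sufficient for \eqref{E:b}, and all limits can be listed. The condition can fail even when $\rho$ has a density bounded away from zero and infinity.
\item The criterion extends to all dimensions, except for mixing distributions that are very thin near perfect correlation. For those, an extension of this form is impossible.
\end{enumerate}

The closest earlier work concerns scale mixtures $R\,(W_1,W_2)$ with $R$ in the Gumbel domain of attraction. Assuming that $(W_1,W_2)$ is regularly varying at a corner of its support, Hashorva \cite[Proposition~1]{H12} obtained exact joint tail asymptotics. Engelke, Opitz and Wadsworth \cite{EOW19} computed $\eta$ and the coefficient of tail dependence under related assumptions. For a finite index, the sufficiency part of Proposition~\ref{P:biv} below is a result of the same type as Hashorva's, with the limit in closed form. What is new is the necessity of our conditions and the treatment of mixing distributions that are not regularly varying, such as \eqref{E:SCAR}. We use the limits found by H\"usler and Reiss \cite{HR89} for correlations tending to one, which were extended to elliptical arrays in \cite{H05,H06}. Probability mixtures of these limits arise for maxima of non-identically distributed Gaussian vectors in Engelke, Kabluchko and Schlather \cite{EKS15}, from whom we borrow the idea of studying such mixtures through a Laplace transform.

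Section~\ref{Sec:radial} deals with the radial distribution and Section~\ref{Sec:joint} with the joint tail. Specific models are worked out in Section~\ref{Sec:model}, and Section~\ref{Sec:concl} sums up. All proofs are in the Appendix.

\section{The impact of the radial distribution}\label{Sec:radial}

Let $R>0$, $\Theta$ and $\rho$ be independent, with $\Theta$ uniform on $(-\pi,\pi)$ and with $\rho$ having distribution $\mu$ on $[-1,1]$. The correlation mixture $C$ is the copula of
\begin{equation}\label{E:XY}
  (X_1,X_2)=R\,\bigl(\cos(\Theta-A),\,\cos(\Theta+A)\bigr), \qquad A=\tfrac12\arccos\rho.
\end{equation}
Write $\bF(x)=\Pr(R>x)$, let $x^*\le\infty$ be the upper endpoint of $R$, and define $x_u$ by $\Pr(X_1>x_u)=u$ for $0<u<1/2$. We call $\mu$ \emph{admissible} if $\rho<1$ almost surely and the upper endpoint of $\rho$ is $1$.

\begin{proposition}\label{P:NAD}
Relation \eqref{E:NAD} holds for every admissible $\mu$ if and only if $x^*=\infty$ and
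\begin{equation}\label{E:NADcond}
  \lim_{x\to\infty}\frac{\bF(cx)}{\bF(x)}=0 \ \text{ for all } c>1, \qquad
  \lim_{c\downarrow1}\limsup_{x\to\infty}\frac{\log\bF(cx)}{\log\bF(x)}=1.
\end{equation}
\end{proposition}

Slow variation of $\lambda(u)$ requires more. Recall that $R$ is in the Gumbel domain of attraction if and only if there is a function $t$ with $t(x)\to\infty$ and
\begin{equation}\label{E:Gumbel}
  \frac{\bF(x\,e^{z/t(x)})}{\bF(x)}\to e^{-z}, \qquad x\uparrow x^*, \quad z\in\RR.
\end{equation}
The function $t$ is unique up to asymptotic equivalence, and $x/t(x)$ is the usual auxiliary function. Consider the further condition
\begin{equation}\label{E:PRV}
  x^*=\infty, \quad\text{and}\quad t(x')/t(x)\to1 \ \text{ whenever } x\to\infty \text{ and } x'/x\to1.
\end{equation}

\begin{proposition}\label{P:SV}
The function $\lambda(u)$ tends to zero and is slowly varying at zero for every admissible $\mu$ if and only if \eqref{E:Gumbel} and \eqref{E:PRV} hold.
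\end{proposition}

Neither proposition assumes anything about $R$ beforehand. In particular, membership of the Gumbel domain is part of the conclusion. Condition \eqref{E:PRV} holds whenever $t$ is regularly varying at infinity. This covers the Gaussian case, where $t(x)=x^2$, as well as Weibull, gamma and lognormal radii. In contrast, $\bF(x)=\exp(1-e^x)$ satisfies \eqref{E:Gumbel} but violates the second condition in \eqref{E:NADcond}.

\section{The joint tail}\label{Sec:joint}

We now leave the diagonal. We treat bivariate mixtures first (Section~\ref{Sec:biv}), then higher dimensions (Section~\ref{Sec:mult}), and finally return to the Gaussian case (Section~\ref{Sec:Gauss}).

\subsection{Bivariate correlation mixtures}\label{Sec:biv}

Suppose that the upper endpoint of $\rho$ is $1$; an atom at $1$ is allowed. Put
\[
  H(s)=\Pr(1-\rho\le s), \qquad \hH(\tau)=\E[e^{-\tau(1-\rho)}].
\]
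We say that $\mu$ has \emph{index} $a\in[0,\infty]$ if
\begin{equation}\label{E:index}
  \lim_{\tau\to\infty}\hH(c\tau)/\hH(\tau)=c^{-a} \qquad\text{for all } c>1,
\end{equation}
where $c^{-\infty}=0$. By Karamata's Tauberian theorem \cite[Section~1.7]{BGT87}, $\mu$ has index $a<\infty$ if and only if $H$ is regularly varying at zero with index $a$, and then $\hH(\tau)\sim\Gamma(a+1)H(1/\tau)$.

We call $\mu$ \emph{thin} if it has index $\infty$. As $\log\hH$ is convex and nonincreasing, it is enough for this that the ratio in \eqref{E:index} tends to zero for one $c>1$. The identity $\hH(\tau)=\int_0^\infty e^{-r}H(r/\tau)\,dr$ then shows that $\mu$ is thin if
\begin{equation}\label{E:thinsuff}
  \lim_{s\downarrow0}H(s)/H(cs)=0 \qquad\text{for some } c>1.
\end{equation}

Define $b_\infty(w)=\sqrt{w_1w_2}$ and, for $0\le a<\infty$,
\begin{equation}\label{E:ba}
  b_a(w)=\frac{\sqrt{w_1w_2}}{\Gamma(a+\frac12)}\int_0^\infty g^{a-1/2}\exp\Bigl(-g-\frac{\log^2(w_1/w_2)}{16\,g}\Bigr)\,dg.
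\end{equation}
The factor multiplying $\sqrt{w_1w_2}$ is the Mat\'ern function of order $a+\frac12$, evaluated at $\frac12|\log(w_1/w_2)|$. Off the diagonal, $b_a$ increases strictly with $a$, from $b_0(w)=\min(w_1,w_2)$ to $b_\infty(w)$.

\begin{proposition}\label{P:biv}
Let the upper endpoint of $\rho$ be $1$ and let $R$ satisfy \eqref{E:Gumbel}. If $\mu$ is thin, assume \eqref{E:PRV} as well. The limit \eqref{E:b} exists if and only if $\mu$ has an index $a\in[0,\infty]$, and then $b=b_a$. If $a<\infty$, we also have
\begin{equation}\label{E:rate}
  \lambda(u)\sim\frac{4^a\,\Gamma(a+\frac12)}{\sqrt\pi}\,H\bigl(1/t(x_u)\bigr), \qquad u\downarrow0.
\end{equation}
\end{proposition}

For the radii of Proposition~\ref{P:SV}, this covers every mixing distribution with upper endpoint $1$, and neither the existence nor the shape of the limit depends on the radius.

In the thin case, \eqref{E:Gumbel} alone would not do. For $\bF(x)=\exp(1-e^x)$, Proposition~\ref{P:NAD} and its proof provide an admissible $\rho$ for which the second relation in \eqref{E:NAD} fails. Replace $\rho$ by its minimum with an independent variable of the form \eqref{E:SCAR}. This can only lower $\lambda(u)$, and it makes \eqref{E:thinsuff} true. Thus $\mu$ is thin, but $\lambda(u)$ is not slowly varying and the limit cannot be $b_\infty$.

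\subsection{Higher dimensions}\label{Sec:mult}

Let $R>0$, $U$ and $\Sigma$ be independent, where $U$ is uniform on the unit sphere of $\RR^d$ and $\Sigma=(\rho_{ij})$ is a random, possibly singular, correlation matrix with distribution $\mu$. Let $C$ be the copula of $X=R\,\Sigma^{1/2}U$, and define $x_u$ as before. The matrix $D=(1-\rho_{ij})$ lies in the closed cone $\cV$ of matrices $\gamma$ of the form
\[
  \gamma_{ij}=\tfrac12|h_i-h_j|^2, \qquad h_1,\dots,h_d\in\RR^{d-1}.
\]
The H\"usler--Reiss tail function with parameter $\gamma\in\cV$ is
\begin{equation}\label{E:HR}
  B_\gamma(w)=(2\pi)^{-(d-1)/2}\int_{\RR^{d-1}}\min_i\bigl(w_i\,e^{-|\zeta-h_i|^2/2}\bigr)\,d\zeta.
\end{equation}
It depends on the points $h_i$ only through $\gamma$, and it is continuous in $\gamma$. For $p\in(0,\infty)^d$, put
\[
  Q_p(\gamma)=\sum_{i<j}p_ip_j\gamma_{ij}, \qquad \|\gamma\|=Q_{\one}(\gamma), \qquad \psi(p)=\E[e^{-Q_p(D)}].
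\]
Define $H$, $\hH$ and thinness as in Section~\ref{Sec:biv}, with $\|D\|$ in place of $1-\rho$. If $\mu$ is not thin, then necessarily $H(s)>0$ for all $s>0$.

\begin{proposition}\label{P:mult}
Let $d\ge2$, let $R$ satisfy \eqref{E:Gumbel}, and suppose that $\mu$ is not thin. The limit \eqref{E:b} exists if and only if
\begin{equation}\label{E:psi0}
  \psi_0(p)=\lim_{\tau\to\infty}\frac{\psi(\tau p)}{\psi(\tau\one)} \quad\text{exists in $(0,\infty)$ for all } p\in(0,\infty)^d.
\end{equation}
In that case there is a measure $\Lambda$ on $\cV$ with $\psi_0(p)=\int e^{-Q_p}\,d\Lambda$ for all $p$, and for every such measure,
\begin{equation}\label{E:multrate}
  C(uw)\sim u\,\hH\bigl(t(x_u)\bigr)\int_{\cV}B_\gamma(w)\,\Lambda(d\gamma), \qquad u\downarrow0.
\end{equation}
\end{proposition}

For $d\le3$, the products $p_ip_j$ with $i<j$ can take arbitrary positive values. The function $\psi$ is then the full Laplace transform of $D$, and \eqref{E:psi0} amounts to multivariate regular variation of the distribution of $D$ at the origin. For $d\ge4$ the products are constrained, and only a restriction of the Laplace transform matters.

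In view of Proposition~\ref{P:biv}, one might expect that under \eqref{E:PRV} some condition on $\mu$ settles the thin case in every dimension. There is no such condition.

\begin{proposition}\label{P:counter}
For every $d\ge3$ there is a thin $\mu$, with $H(s)>0$ for all $s>0$, such that the limit \eqref{E:b} exists for the Gaussian radius but not for another radius satisfying \eqref{E:Gumbel} and \eqref{E:PRV}.
\end{proposition}

\subsection{Correlation mixtures of Gaussian copulas}\label{Sec:Gauss}

In the bivariate Gaussian case we can give the rate of decay whether or not $\mu$ has an index, and we can drop the condition on the upper endpoint. Let $\bPhi$ be the standard normal survival function, so that $\bPhi(x_u)=u$.

\begin{proposition}\label{P:Gauss}
Let $C$ be a correlation mixture of bivariate Gaussian copulas and let $\rho^*\in(-1,1]$ be the upper endpoint of $\rho$. Then $\lambda(u)$ is regularly varying at zero with index $(1-\rho^*)/(1+\rho^*)$, and
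\begin{equation}\label{E:Gaussrate}
  \lambda(u)\sim(1+\rho^*)\,\E\biggl[\bPhi\biggl(x_u\sqrt{\frac{1-\rho}{1+\rho}}\biggr)\biggr], \qquad u\downarrow0.
\end{equation}
If $\rho^*<1$, the limit \eqref{E:b} exists and equals $(w_1w_2)^{1/(1+\rho^*)}$.
\end{proposition}

Together, Propositions~\ref{P:biv} and~\ref{P:Gauss} decide \eqref{E:b} for every correlation mixture of bivariate Gaussian copulas, apart from the trivial case $\rho=-1$.

\section{Consequences for modeling}\label{Sec:model}

In this section the conditional copula is bivariate Gaussian, so that $t(x_u)\sim2\log(1/u)$. Manner and Segers \cite{MS11} illustrate their results with two mixing distributions. The first is the uniform distribution on $(0,1)$. It has index one, and Proposition~\ref{P:biv} gives
\[
  C(uw_1,uw_2)\sim\frac{u}{\log(1/u)}\,\min(w_1,w_2)\Bigl(1+\frac12\Bigl|\log\frac{w_1}{w_2}\Bigr|\Bigr).
\]
The second is the SCAR model, for which they studied the decay of $\lambda(u)$ numerically.

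\begin{proposition}\label{P:SCAR}
Under \eqref{E:SCAR}, we have $b(w)=\sqrt{w_1w_2}$ and
\[
  \lambda(u)\sim\frac{2\sigma}{\sqrt\pi\,W}\exp\Bigl(-\frac{W^2+2W}{8\sigma^2}\Bigr), \qquad u\downarrow0,
\]
where $W>0$ solves $We^W=4\sigma^2e^{-2m}\log(1/u)$.
\end{proposition}

In particular, $\log\lambda(u)\sim-\{\log\log(1/u)\}^2/(8\sigma^2)$. To first order, the decay depends on the variance of the latent process and not on its mean. Both models have $\eta=1$, yet they prescribe different extrapolations away from the diagonal.

A mild perturbation can remove the limit altogether. If $H(s)=s\,(1+\frac12\sin\log s)$ for $0<s\le1$, then $\rho$ has a smooth density on $(0,1)$ with values between $1/4$ and $2$. By Proposition~\ref{P:SV}, $\lambda(u)$ is slowly varying. But $H$ is not regularly varying, and $\mu$ is not thin because $\hH(\tau)$ is of order $1/\tau$. Hence the limit \eqref{E:b} does not exist. Regular behavior on the diagonal is therefore no guarantee that the joint tail model applies.

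\section{Conclusions}\label{Sec:concl}

We have characterized the radial distributions for which random correlation always produces near asymptotic dependence, and those for which it always does so with a slowly varying coefficient $\lambda(u)$. For the latter, the bivariate joint tail has a limit precisely when the mixing distribution has an index, finite or infinite, and the index determines the limit.

For mixing distributions that are not thin, the criterion holds in all dimensions and on the whole Gumbel domain. For thin ones we give no criterion when $d\ge3$ or when \eqref{E:PRV} fails. In both situations, our examples show that the joint tail depends on the radius as well as on the mixing distribution.

\appendix
\section{Proofs}

Let $v_1,\dots,v_d$ be the rows of $\Sigma^{1/2}$. They are unit vectors, and $D_{ij}=|v_i-v_j|^2/2$. Put
\[
  G(y)=\bF(e^y), \qquad S_i=-\log(v_i^\top U)_+\in[0,\infty], \qquad M=\max_iS_i,
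\]
with $G(\infty)=0$. Write $y_u=\log x_u$ and $y^*=\log x^*$. By symmetry,
\begin{equation}\label{E:Crep}
  C(uw)=\E\bigl[G\bigl(\max_i(y_{uw_i}+S_i)\bigr)\bigr], \qquad u=\E[G(y_u+S_1)].
\end{equation}
The same formula with $\Sigma$ held fixed gives the conditional copula $C_\Sigma$. Under \eqref{E:Gumbel} we write $t_y=t(e^y)$, and we abbreviate $y=y_u$ and $t=t_y$ when no confusion can arise. By monotonicity, \eqref{E:Gumbel} holds locally uniformly in $z$. The letter $K$ denotes positive constants that do not depend on $u$ or $\Sigma$.

For $d=2$, let $\ell(\theta)=-\log(\cos\theta)_+$ and $T=\ell(A)$. By \eqref{E:XY}, we have $M=\ell(A+|\Theta|)$. Hence $C(u,u)=\E[J(y,T)]$ and $u=J(y,0)$, where
\[
  J(y,s)=\int_s^\infty G(y+r)\,k(r)\,dr, \qquad k(r)=\pi^{-1}(e^{2r}-1)^{-1/2}.
\]
Admissibility means that $T>0$ and that $\Pr(T\le s)>0$ for all $s>0$. Since $k$ is decreasing with integral $1/2$,
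\begin{equation}\label{E:Jbounds}
  (s'-s)\,k(s')\,G(y+s')\le J(y,s)\le G(y+s)/2, \qquad 0\le s<s'.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:NAD}]
Call $R$ \emph{rapid} if $x^*=\infty$ and the first condition in \eqref{E:NADcond} holds. If $R$ is rapid, then $J(y,s)/J(y,0)\to0$ for all $s>0$ by \eqref{E:Jbounds}. By dominated convergence, $\lambda(u)\to0$ for every admissible $\mu$. Moreover, for all $s>0$,
\[
  G(y)\ge u\ge C(u,u)\ge\Pr(T\le s)\,s\,k(2s)\,G(y+2s).
\]
The second condition in \eqref{E:NADcond} now gives $\log C(u,u)/\log u\to1$, and \eqref{E:NAD} follows.

Conversely, suppose that \eqref{E:NAD} holds for all admissible $\mu$. If $x^*=\infty$, we let $T$ have an atom at $s$ and obtain
\[
  s\,k(2s)\,G(y+2s)/G(y)\le J(y,s)/J(y,0)\to0,
\]
so that $R$ is rapid. Suppose now that $x^*<\infty$ or that the second condition in \eqref{E:NADcond} fails. We claim that there is $\eps>0$ such that, for every $s>0$, the inequality $J(y,s)\le J(y,0)^{1+\eps}$ holds for values of $y$ arbitrarily close to $y^*$. In the first case, its left-hand side eventually vanishes. In the second case, there is $\eps>0$, not depending on $s$, such that $G(y+s)\le G(y+s/2)^{1+2\eps}$ for arbitrarily large $y$, and \eqref{E:Jbounds} applies.

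Choose $u_n\downarrow0$ with $J(y_{u_n},1/n)\le u_n^{1+\eps}$, and choose an admissible $\mu$ with $\Pr(T<1/n)\le u_n^2$ for all $n$. Then $C(u_n,u_n)\le u_n^{1+\eps}+u_n^2$, contradicting \eqref{E:NAD}.
\end{proof}

Let $\Pr_u$ be the probability measure with density $G(y_u+M)/C(u\one)$ with respect to $\Pr$, and let $\E_u$ be the corresponding expectation.

\begin{lemma}\label{L:tilt}
Assume \eqref{E:Gumbel} and \eqref{E:PRV}. Let $Z$ be a random variable in $[0,\infty]$ with $\Pr(Z\le s)>0$ for all $s>0$, and let $\xi_y$ be uniformly bounded random variables. Then
\begin{equation}\label{E:shift}
  \E[G(y+Z+\xi_y/t)]\sim\E[G(y+Z)\,e^{-\xi_y}], \qquad y\to\infty.
\end{equation}
If $H(s)>0$ for all $s>0$, then $M\to0$ in $\Pr_u$-probability as $u\downarrow0$, and
\begin{equation}\label{E:tilt}
  \frac{C(uw)}{C(u\one)}=\E_u\bigl[\min_i w_i\,e^{t(M-S_i)}\bigr]+o(1).
\end{equation}
The integrand in \eqref{E:tilt} lies between $\min_iw_i$ and $\max_iw_i$.
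\end{lemma}

\begin{proof}
Since $t\to\infty$, the radius is rapid. For large $y$, the event $\{Z>s\}$ contributes at most $KG(y+2s/3)$ to either side of \eqref{E:shift}. This is negligible compared with $\E[G(y+Z)]\ge\Pr(Z\le s/3)\,G(y+s/3)$. On $\{Z\le s\}$ we use that, by \eqref{E:Gumbel} and \eqref{E:PRV},
\begin{equation}\label{E:local}
  G(y+r+z/t)/G(y+r)\to e^{-z}, \qquad y\to\infty,\quad r\to0,
\end{equation}
locally uniformly in $z$. Letting $y\to\infty$ and then $s\downarrow0$ proves \eqref{E:shift}. With $Z=M$, the same estimate gives $\Pr_u(M>s)\to0$.

Taking $Z=S_1$ and $\xi_y$ constant shows that $y_{uw_i}=y+z_i/t$ with $z_i\to-\log w_i$. Now \eqref{E:tilt} follows from \eqref{E:Crep} and \eqref{E:shift} with $Z=M$ and $\xi_y=\max_i\{z_i-t(M-S_i)\}$ on $\{M<\infty\}$, which lies between $\min_iz_i$ and $\max_iz_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:SV}]
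Under \eqref{E:Gumbel} and \eqref{E:PRV}, the radius is rapid, so $\lambda(u)\to0$. Slow variation is \eqref{E:tilt} with $w_1=w_2$.

Conversely, suppose that $\lambda(u)$ vanishes and varies slowly for every admissible $\mu$. Then \eqref{E:NAD} holds, and $R$ is rapid by Proposition~\ref{P:NAD}. Define $\delta(y)>0$ by $J(y+\delta(y),0)=J(y,0)/e$. For fixed $h>0$, we have $J(y+h,0)/J(y,0)\le\sup_{y'\ge y}G(y'+h)/G(y')\to0$, and therefore $\delta(y)\to0$. Let $y_n\to\infty$ and $\delta_n=\delta(y_n)$.

\emph{Step 1.} We show that if $0<s_n\to0$ and $0\le h_n\le\delta_n$, then
\begin{equation}\label{E:transfer}
  \frac{J(y_n+h_n,s_n)}{J(y_n,s_n)}-\frac{J(y_n+h_n,0)}{J(y_n,0)}\to0.
\end{equation}
If not, we may assume that the difference stays away from zero. By \eqref{E:Jbounds}, $J(y_n,s)/J(y_n,s_n)\to0$ for each fixed $s>0$. Put $p_1=1$. Given $p_1,\dots,p_j$ and $n_1,\dots,n_{j-1}$, choose $n_j>n_{j-1}$ and then $p_{j+1}$ such that, with $J_j=J(y_{n_j},s_{n_j})$,
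\[
  \sum_{i<j}p_i\,J(y_{n_j},s_{n_i})\le\frac{p_jJ_j}{j}, \qquad p_{j+1}=\frac{p_jJ_j}{2j}.
\]
Then $\sum_{i>j}p_i\le2p_{j+1}$. Hence $\sum_{i\ne j}p_i\,J(y,s_{n_i})\le2p_jJ_j/j$ for all $y\ge y_{n_j}$. Let $T$ take the value $s_{n_j}$ with probability proportional to $p_j$. This distribution is admissible. Along the subsequence $n_j$, the first ratio in \eqref{E:transfer} differs by $o(1)$ from $C(u_n',u_n')/C(u_n,u_n)$, where $u_n=J(y_n,0)$ and $u_n'=J(y_n+h_n,0)\in[u_n/e,u_n]$. By the uniform convergence theorem for slowly varying functions, the latter ratio is $u_n'/u_n+o(1)$. This is a contradiction.

\emph{Step 2.} Suppose in addition that $s_n/\delta_n\to\infty$. Then $k(r+h_n)/k(r)\to1$ uniformly in $r\ge s_n$, so that $J(y_n+h_n,s_n)\sim J(y_n,s_n+h_n)$. By \eqref{E:transfer},
\[
  \frac{J(y_n,s_n+h_n)}{J(y_n,s_n)}=\frac{J(y_n+h_n,0)}{J(y_n,0)}+o(1).
\]
The ratio on the right does not involve $s_n$, and we may shift $s_n$ by any fixed multiple of $\delta_n$. Fix an integer $N\ge1$, multiply $N$ consecutive such relations with $h_n=\delta_n/N$, and compare with the case $h_n=\delta_n$. We find that $J(y_n+\delta_n/N,0)/J(y_n,0)\to e^{-1/N}$. It follows that
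\[
  J(y_n,s_n+z\delta_n)/J(y_n,s_n)\to e^{-z}
\]
for all rational $z$. The left-hand side is convex in $z$. Hence the convergence holds for all real $z$, and the right derivatives converge too. Dividing the derivative at $z$ by the one at $0$ yields
\begin{equation}\label{E:Gconv}
  G(y_n+s_n+z\delta_n)/G(y_n+s_n)\to e^{-z}, \qquad z\in\RR.
\end{equation}

\emph{Step 3.} Define $1/t_y=\inf\{h>0:G(y+h)\le G(y)/e\}$. Let $y_n'\le y_n''$ tend to infinity with $y_n''-y_n'\to0$. Put $\eps_n=\sup\{\delta(y):y\ge y_n'-1\}^{1/2}$ and $y_n=y_n'-\eps_n$. Then \eqref{E:Gconv} applies both with $y_n+s_n=y_n'$ and with $y_n+s_n=y_n''$. It shows that $t_{y_n'}$ and $t_{y_n''}$ are both asymptotically equivalent to $1/\delta_n\to\infty$. Since the sequences were arbitrary, \eqref{E:PRV} holds, and \eqref{E:Gconv} turns into \eqref{E:Gumbel}.
\end{proof}

Under \eqref{E:Gumbel}, the von Mises representation \cite[Section~1.1]{R87} allows us to replace $t$ by an equivalent, absolutely continuous function such that
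\begin{equation}\label{E:vM}
  G(y)=c(y)\exp\Bigl(-\int_{y_0}^yt_r\,dr\Bigr), \qquad c(y)\to c\in(0,\infty), \qquad \frac{d}{dy}\frac1{t_y}\to0
\end{equation}
as $y\uparrow y^*$. We do so in the next three proofs. Part (a) of the following lemma is essentially the limit theorem of \cite{HR89,H05,H06}, and part (b) rests on the tail bound of Davis and Resnick \cite{DR88}.

\begin{lemma}\label{L:HR}
Assume \eqref{E:Gumbel} and fix $w\in(0,\infty)^d$. Then $u\sim c_d\,G(y)\,t^{-(d-1)/2}$ for a constant $c_d>0$, and the following hold.
\begin{itemize}
\item[(a)] If $u\downarrow0$ and $\Sigma$ varies in such a way that $tD\to\gamma$, then $C_\Sigma(uw)/u\to B_\gamma(w)$.
\item[(b)] For every $N$, we have $C_\Sigma(uw)/u\le K(1+t\|D\|)^{-N}$ for all $\Sigma$ and all small $u$.
\item[(c)] For large $\tau$, let $u$ be such that $y_u$ is the largest solution of $t_y=\tau$. Then $C_\Sigma(uw)/u\le K\exp\{-\tau\|D\|/(4d^2)\}$ for all $\Sigma$.
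\end{itemize}
\end{lemma}

\begin{proof}
We may take $N\ge d$. For $y$ near $y^*$ and $0\le r<y^*-y$, we have $1/t_{y+r}\le1/t+r/(2N)$. By \eqref{E:vM} and \eqref{E:Gumbel}, for $s\ge0$ and bounded real $z$,
\begin{equation}\label{E:DR}
  G(y+s+z/t)\le K\,G(y)\,(1+ts)^{-2N}.
\end{equation}
At the points $y$ in (c), we have $t_{y+r}\ge t$ for all $r$, so the right-hand side can be replaced by $KG(y)e^{-ts}$.

Next, $S_i\ge1-v_i^\top U=|U-v_i|^2/2$. This implies $D_{ij}\le4M$, and thus $\|D\|\le2d^2M$. It also implies $\Pr(S_1\le s)\le Ks^{(d-1)/2}$, and thus
\begin{equation}\label{E:S1}
  \E[(1+tS_1)^{-d};\,tS_1\ge L]\le K(1+L)^{-1}t^{-(d-1)/2}, \qquad L\ge0.
\end{equation}
For fixed $\Sigma$ and bounded $z\in\RR^d$, put
\[
  I(z)=t^{(d-1)/2}\,\E\bigl[G\bigl(y+\max_i(S_i+z_i/t)\bigr)\bigr]/G(y).
\]
Since $M\ge S_1/2+\|D\|/(4d^2)$, relations \eqref{E:DR} and \eqref{E:S1} show that $I(z)$ satisfies the bounds in (b) and (c).

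Now let $tD\to\gamma$. After a rotation, $v_i=(h_i/\sqrt t,\,(1-|h_i|^2/t)^{1/2})$ with $h_1=0$ and all $h_i$ bounded. Passing to a subsequence, we may assume that the $h_i$ converge, and their limits then represent $\gamma$. On $\{tS_1<L\}$, write $U=(\zeta/\sqrt t,\,(1-|\zeta|^2/t)^{1/2})$. Uniformly on this set, $tS_i=|\zeta-h_i|^2/2+o(1)$, and the density of $\zeta$ is equivalent to a constant times $t^{-(d-1)/2}$. The complement contributes at most $K/(1+L)$ to $I(z)$. By \eqref{E:Gumbel}, we obtain
\[
  I(z)\to c_d\,B_\gamma(e^{-z_1},\dots,e^{-z_d}),
\]
locally uniformly in $z$. The case $D=0$ gives the formula for $u$, and it shows that $t(y_{uw_i}-y)\to-\log w_i$. All claims now follow from \eqref{E:Crep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:biv}]
Suppose first that $\mu$ is not thin. We apply Proposition~\ref{P:mult}, which is proved next. Since $\psi(p)=\hH(p_1p_2)$, condition \eqref{E:psi0} says that $\mu$ has a finite index $a$, and we can take $\Lambda([0,r])=r^a/\Gamma(a+1)$. With $\nu=\sqrt{2\gamma_{12}}$ and $z=\log(w_1/w_2)$, formula \eqref{E:HR} gives
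\begin{gather*}
  B_\gamma(w)=w_1\bPhi(\nu/2+z/\nu)+w_2\bPhi(\nu/2-z/\nu), \\
  -\frac{\partial B_\gamma(w)}{\partial\nu}=\sqrt{\frac{w_1w_2}{2\pi}}\exp\Bigl(-\frac{\nu^2}{8}-\frac{z^2}{2\nu^2}\Bigr).
\end{gather*}
Integrating by parts and substituting $g=\nu^2/8$, we get
\[
  \Gamma(a+1)\int B_\gamma(w)\,\Lambda(d\gamma)=\frac{4^a\,\Gamma(a+\frac12)}{\sqrt\pi}\,b_a(w).
\]
As $\hH(t)\sim\Gamma(a+1)H(1/t)$, relation \eqref{E:multrate} yields $b=b_a$ and \eqref{E:rate}.

Now let $\mu$ be thin. By \eqref{E:PRV} and \eqref{E:vM}, there is $s_0>0$ such that for large $y$,
\begin{equation}\label{E:twosided}
  \tfrac12e^{-2t(r'-r)}\le\frac{G(y+r')}{G(y+r)}\le2e^{-t(r'-r)/2}, \qquad 0\le r\le r'\le s_0.
\end{equation}
If $A$ and $|\Theta|$ are small, then $M\le2A^2+2\Theta^2$ and $A^2\le1-\rho\le2A^2$. Restricting the expectation $\E[G(y+M)]$ to $|\Theta|\le t^{-1/2}$ and $1-\rho\le s_1$, with $s_1$ small, we obtain
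\[
  C(u,u)\ge K^{-1}G(y)\,t^{-1/2}\,\E[e^{-4t(1-\rho)};\,1-\rho\le s_1].
\]
The last expectation is equivalent to $\hH(4t)$. By Lemma~\ref{L:HR}, we conclude that $\lambda(u)\ge\hH(4t)/K$. Since $C_\Sigma(u,u)\le u$, it follows that for every $L$,
\[
  \Pr_u\bigl(t(1-\rho)\le L\bigr)\le\frac{H(L/t)}{\lambda(u)}\le Ke^{8L}\,\frac{\hH(8t)}{\hH(4t)}\to0.
\]
Together with Lemma~\ref{L:tilt}, this shows that $tA^2\to\infty$, $M\to0$ and $A\to0$ in $\Pr_u$-probability.

Under $\Pr_u$, condition on $M\le s_0$ and on $A=\alpha$, where $\alpha\to0$ and $t\alpha^2\to\infty$. On an interval that grows to $(0,\infty)$, the variable $\xi=t\alpha|\Theta|$ has a density proportional to
\[
  G\bigl(y+\ell(\alpha+\xi/(t\alpha))\bigr)\big/G\bigl(y+\ell(\alpha)\bigr).
\]
Since $\ell'=\tan$, this ratio tends to $e^{-\xi}$ by \eqref{E:local} and is at most $2e^{-\xi/2}$ by \eqref{E:twosided}. So $\xi$ is asymptotically standard exponential. Moreover, $t|S_1-S_2|=2\xi+o(1)$ for bounded $\xi$, and the sign of $S_1-S_2$ is symmetric and independent of $\xi$. For $w_1\le w_2$, formula \eqref{E:tilt} therefore gives
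\[
  b(w)=\frac{w_1}2+\frac12\int_0^\infty\min(w_1e^{2\xi},w_2)\,e^{-\xi}\,d\xi=\sqrt{w_1w_2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mult}]
Define measures on $\cV$ by $\Lambda_\tau=\Pr(\tau D\in\cdot\,)/\hH(\tau)$. They satisfy $\int e^{-\|\gamma\|}\,d\Lambda_\tau=1$, so every sequence $\tau_n\to\infty$ has a subsequence along which they converge vaguely.

\emph{Step 1: a transform.} Let $\Delta=\{p\in(0,1)^d:\sum_ip_i=1\}$. For a function $f\ge0$ on $(0,\infty)^d$ and for $p\in\Delta$, put
\[
  \cM f(p)=p_1\cdots p_d\int_{\RR^{d-1}}f(1,e^{z_2},\dots,e^{z_d})\,e^{-p_2z_2-\dots-p_dz_d}\,dz.
\]
If $f(w)=\min_iw_i\xi_i=\int_0^\infty\prod_i1(w_i\xi_i>r)\,dr$, then integrating over $z$ first gives $\cM f(p)=\prod_i\xi_i^{p_i}$. Applying this in \eqref{E:HR} and completing the square, we get
\begin{equation}\label{E:Mellin}
  \cM B_\gamma(p)=e^{-Q_p(\gamma)}, \qquad p\in\Delta.
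\end{equation}
Suppose that $f$ is nondecreasing and homogeneous of degree one, and that $\cM f$ is finite. Then $f$ is finite and continuous, and by the uniqueness theorem for Laplace transforms it is determined by $\cM f$.

\emph{Step 2: a doubling condition.} Suppose that
\begin{equation}\label{E:doubling}
  \inf_{\tau>0}\hH(2\tau)/\hH(\tau)>0.
\end{equation}
Then there is $N$ such that $\Lambda_\tau(\|\gamma\|\le r)\le e\,\hH(\tau/r)/\hH(\tau)\le Kr^N$ for all $r\ge1$ and $\tau>0$. If $\Lambda_{\tau_n}\to\Lambda$ vaguely, it follows that
\begin{equation}\label{E:psiconv}
  \psi(\sqrt{\tau_n}\,p)/\psi(\sqrt{\tau_n}\,\one)=\int e^{-Q_p}\,d\Lambda_{\tau_n}\to\int e^{-Q_p}\,d\Lambda, \qquad p\in(0,\infty)^d.
\end{equation}
If moreover $\tau_n=t(x_{u_n})$ with $u_n\to0$, then by Lemma~\ref{L:HR}(a) and (b),
\begin{equation}\label{E:Cconv}
  \frac{C(u_nw)}{u_n\hH(\tau_n)}\to\int B_\gamma(w)\,\Lambda(d\gamma).
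\end{equation}

\emph{Step 3: sufficiency.} Condition \eqref{E:psi0} implies \eqref{E:doubling}. By \eqref{E:psiconv}, every subsequential limit $\Lambda$ satisfies $\int e^{-Q_p}\,d\Lambda=\psi_0(p)$. By Step~1, the function $\int B_\gamma\,d\Lambda$ is the same for all measures with this property. Hence \eqref{E:Cconv} gives \eqref{E:multrate}, and with it \eqref{E:b}.

\emph{Step 4: limits along good sequences.} From now on, suppose that the limit $b$ in \eqref{E:b} exists. Call a sequence $\tau_n\to\infty$ \emph{good} if $\liminf\hH(2\tau_n)/\hH(\tau_n)>0$. Good sequences exist because $\mu$ is not thin. Take one along which $\Lambda_{\tau_n}\to\Lambda$ vaguely. Then $\int e^{-\|\gamma\|}\,d\Lambda\le1$, and functions bounded by $Ke^{-2\|\gamma\|}$ are uniformly integrable with respect to the measures $\Lambda_{\tau_n}$. In particular, $\int e^{-2\|\gamma\|}\,d\Lambda=\lim\hH(2\tau_n)/\hH(\tau_n)>0$, so $\Lambda\ne0$.

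Let $q\ge q_0=8d^2$, and let $u_n$ be the level that Lemma~\ref{L:HR}(c) associates with $q\tau_n$. By parts (a) and (c) of that lemma, $C(u_nw)/\{u_n\hH(\tau_n)\}\to\int B_{q\gamma}(w)\,d\Lambda$. Therefore
\[
  \int B_{q\gamma}(w)\,\Lambda(d\gamma)=\kappa(q)\,b(w), \qquad \kappa(q)=\int B_{q\gamma}(\one)\,\Lambda(d\gamma)\in(0,\infty).
\]
By \eqref{E:Mellin},
\begin{equation}\label{E:factor}
  \int e^{-qQ_p}\,d\Lambda=\kappa(q)\,\cM b(p), \qquad q\ge q_0,\quad p\in\Delta.
\end{equation}
For given $p$, the left-hand side is positive, and it is finite for large $q$. So $0<\cM b(p)<\infty$ on $\Delta$.

We show that \eqref{E:factor} forces $\kappa$ to be a power function. Put
\[
  r(\gamma)=\sum_j\gamma_{1j}, \qquad \phi(x)=\int e^{-x\,r(\gamma)}\,\Lambda(d\gamma).
\]
For small $\eps>0$, let $p^\eps=(1-(d-1)\eps,\eps,\dots,\eps)$ and $g(\eps)=\cM b(p^\eps)$. On $\cV$ we have $\gamma_{ij}\le2\gamma_{1i}+2\gamma_{1j}$, and hence $|Q_{p^\eps}(\gamma)-\eps\,r(\gamma)|\le2d\eps^2r(\gamma)$. By \eqref{E:factor},
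\begin{equation}\label{E:sandwich}
  \phi\bigl(q\eps(1+2d\eps)\bigr)\le\kappa(q)\,g(\eps)\le\phi\bigl(q\eps(1-2d\eps)\bigr), \qquad q\ge q_0.
\end{equation}
We use \eqref{E:sandwich} three times, always with $\eps\downarrow0$. First, $q=q_0$ shows that $\phi$ is finite, and hence continuous, on $(0,\infty)$. Second, $q=x/\eps$ shows that $\kappa(x/\eps)/\kappa(1/\eps)\to\phi(x)/\phi(1)$. Such a limit is multiplicative in $x$, so $\phi(x)=\phi(1)x^{-a}$ for some $a\in[0,\infty)$. Third, for fixed $q$ we now get
\[
  \eps^ag(\eps)\to\phi(1)\,q^{-a}/\kappa(q).
\]
Thus $a$ is determined by $b$ alone, and $\kappa(q)=\kappa_\Lambda q^{-a}$ for a constant $\kappa_\Lambda>0$. Since $\phi$ is finite, the left-hand side of \eqref{E:factor} is finite and analytic in $q>0$. We conclude that
\begin{equation}\label{E:homog}
  \int e^{-qQ_p}\,d\Lambda=\kappa_\Lambda\,q^{-a}\,\cM b(p), \qquad q>0,\quad p\in\Delta.
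\end{equation}

\emph{Step 5: every sequence is good.} Along the sequence of Step~4, relation \eqref{E:homog} with $p=\one/d$ gives
\[
  \frac{\hH(4\tau_n)}{\hH(2\tau_n)}\to\frac{\int e^{-4\|\gamma\|}\,d\Lambda}{\int e^{-2\|\gamma\|}\,d\Lambda}=2^{-a}.
\]
Since $a$ depends only on $b$, the ratio on the left tends to $2^{-a}$ along every good sequence. Let $E$ be the set of $\tau$ with $\hH(2\tau)\ge2^{-a-1}\hH(\tau)$. It is unbounded, as it contains $2\tau_n$ for large $n$. Furthermore, $2\tau\in E$ for all sufficiently large $\tau\in E$, for otherwise the exceptions would form a good sequence violating the limit just found. So $E$ contains $2^j\tau_0$ for some $\tau_0$ and all $j\ge0$. As $\hH$ is monotone, this gives \eqref{E:doubling}.

Hence every sequence is good, and \eqref{E:psiconv} and \eqref{E:homog} apply to every subsequential limit $\Lambda$. Relation \eqref{E:psiconv} with $p=\one$ gives $\int e^{-\|\gamma\|}\,d\Lambda=1$, which fixes $\kappa_\Lambda$. Since $qQ_p=Q_{\sqrt q\,p}$, the limit in \eqref{E:psiconv} is positive, finite and independent of the subsequence for all $p\in(0,\infty)^d$. This is \eqref{E:psi0}.
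\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:counter}]
Let the angle between $v_1$ and $v_2$ be $2A$, where $T=\ell(A)$ has the following atoms, with probabilities proportional to the stated weights:
\begin{itemize}
\item \emph{ordinary} atoms at $1/N$ with weight $e^{-N}$, for $N=2,4,8,\dots$;
\item \emph{extra} atoms at $s_N=3/(2N)$ with weight $\exp(-3N/4-\sqrt N)$, for $N=16^i$, $i\ge1$.
\end{itemize}
Let $v_3,\dots,v_d$ all equal $v_2$ on the extra atoms with $i$ odd, and let them all equal $v_1$ otherwise. This defines $\Sigma=(v_i^\top v_j)$. We have $\|D\|=(d-1)(1-\rho_{12})$ and $2T\le1-\rho_{12}\le4T$. Also, $\Pr(T\le s)/\Pr(T\le2s)\to0$ as $s\downarrow0$. By \eqref{E:thinsuff}, both $\mu$ and the distribution of $\rho_{12}$ are thin.

Let $R$ satisfy \eqref{E:Gumbel} and \eqref{E:PRV}. The pair $(X_1,X_2)$ is of the form \eqref{E:XY} with radius $R|U'|$, where $U'$ is the projection of $U$ on a plane. By \eqref{E:shift} with $Z=-\log|U'|$, this radius satisfies the same two conditions. Apply Proposition~\ref{P:biv} to the pair, and apply \eqref{E:tilt} with $w_3=\dots=w_d=\max(w_1,w_2)$. We get
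\begin{equation}\label{E:pair}
  \E_u\bigl[\min\bigl(w_1e^{t(M-S_1)},\,w_2e^{t(M-S_2)}\bigr)\bigr]\to\sqrt{w_1w_2}.
\end{equation}
We always have $M\ge T$, and $M\le T+K/t$ when $U$ is within distance $1/t$ of $(v_1+v_2)/|v_1+v_2|$. Since $t_{y+r}\le Kt$ for $0\le r\le1$,
\begin{equation}\label{E:crude}
  K^{-1}t^{-d}\,G(y+T)\le C_\Sigma(u\one)\le G(y+T).
\end{equation}

\emph{The Gaussian radius.} Here $t=e^{2y}$ and $\log G(y)=-e^{2y}/2+(d-2)y+O(1)$. Using \eqref{E:crude}, compare the contribution of the atom $s_N$ to $C(u\one)$ first with the geometric mean of the contributions of $1/N$ and $2/N$, and then with that of $1/N$ alone. This gives
\[
  \Pr_u(T=s_N)\le Kt^d\min\bigl(e^{-\sqrt N+Kt/N^2},\ e^{N-t/(2N)}\bigr).
\]
Use the first bound for $N\ge t^{4/9}$ and the second one for $N<t^{4/9}$. The sum over $N$ then tends to zero, so the extra atoms are negligible under $\Pr_u$. By \eqref{E:tilt} and \eqref{E:pair}, the limit \eqref{E:b} exists and equals $(w_2\min_{i\ne2}w_i)^{1/2}$.

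\emph{The other radius.} Let
\[
  G(y)=\exp\Bigl(-\frac12\int_0^y(2\lfloor r\rfloor+1)^8\,dr\Bigr), \qquad y\ge0.
\]
Then \eqref{E:Gumbel} and \eqref{E:PRV} hold with $t_y=2^7y^8$. For $N=16^i$, put $j=2^{i-1}$, so that $(2j)^8=N^2$. Consider the level $u$ at which $y=j-s_N$; here $t\le N^2$. For all $s\ge0$,
\[
  \log G(y+s)\le\log G(j)-\tfrac12N^2(s-s_N)-\tfrac12N^{7/4}|s-s_N|.
\]
The logarithmic weights of the ordinary atoms lie on the concave curve $s\mapsto-1/s$, and those of the extra atoms lie below the chords joining neighboring ordinary atoms. Hence every atom $s$ has logarithmic weight at most $-\frac34N+\frac12N^2(s-s_N)$, this being the line through $(1/N,-N)$ and $(2/N,-N/2)$.

Now use \eqref{E:crude} to bound the contributions to $C(u\one)$. Each of the $O(\log N)$ atoms $s>1/(4N)$ other than $s_N$ satisfies $|s-s_N|\ge1/(2N)$, and so contributes at most $KG(j)\exp(-\frac34N-\frac14N^{3/4})$. The atoms $s\le1/(4N)$ together contribute at most $Ke^{-4N}G(y)\le KG(j)e^{-3N}$. The atom $s_N$ contributes at least $K^{-1}N^{-2d}G(j)\exp(-\frac34N-\sqrt N)$. Therefore $\Pr_u(T=s_N)\to1$ along these levels.

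Take $w=(4,1,\dots,1)$. For even $i$, the integrand in \eqref{E:tilt} equals $1$ on $\{T=s_N\}$, so $C(uw)/C(u\one)\to1$. For odd $i$, the ratio tends to $2$ by \eqref{E:pair}. The limit \eqref{E:b} does not exist.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Gauss}]
Let $C_\rho$ be the Gaussian copula with correlation $\rho$, and put $z_u(\rho)=x_u\{(1-\rho)/(1+\rho)\}^{1/2}$. For $|\rho|<1$,
\[
  \frac{\partial C_\rho(u_1,u_2)}{\partial u_1}=\bPhi\Bigl(\frac{x_{u_2}-\rho\,x_{u_1}}{\sqrt{1-\rho^2}}\Bigr).
\]
It follows that for $u<1/2$, also when $\rho=\pm1$ has positive probability,
\begin{equation}\label{E:diag}
  \frac{d}{du}C(u,u)=2\E[\bPhi(z_u(\rho))].
\end{equation}
We have $x_{uw_i}=x_u-(\log w_i+o(1))/x_u$. By Mills' ratio,
\[
  \frac{d}{du}C_\rho(uw_1,uw_2)\sim2\,(w_1w_2)^{1/(1+\rho)}\,\bPhi(z_u(\rho)),
\]
uniformly for $\rho$ in compact subsets of $(-1,1)$. Integrating from zero gives $C_\rho(uw)\sim(w_1w_2)^{1/(1+\rho)}C_\rho(u,u)$ with the same uniformity. It also gives $C_{\rho'}(uw)=o(C_{\rho''}(u,u))$ for $-1<\rho'<\rho''<1$.

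Let $\rho^*<1$. As $C_\rho$ increases with $\rho$, the event $\{\rho\le\rho'\}$ contributes $o(C(u,u))$ to $C(uw)$ for each $\rho'<\rho^*$. Letting $\rho'\uparrow\rho^*$ yields $b(w)=(w_1w_2)^{1/(1+\rho^*)}$. In particular, $C(u,u)$ is regularly varying with index $2/(1+\rho^*)$. By \eqref{E:tilt}, this last statement also holds for $\rho^*=1$. The derivative in \eqref{E:diag} is monotone in $u$. By the monotone density theorem \cite[Section~1.7]{BGT87}, it is equivalent to $2\lambda(u)/(1+\rho^*)$, which is \eqref{E:Gaussrate}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:SCAR}]
Let $V$ be the normal variable in \eqref{E:SCAR}. The function $H(s)=\Pr\bigl(V\ge\frac12\log(2/s-1)\bigr)$ satisfies \eqref{E:thinsuff}, so $b=b_\infty$ by Proposition~\ref{P:biv}. By \eqref{E:Gaussrate}, $\lambda(u)\sim2\E[\bPhi(x_ue^{-V})]$.

For the moment, define $W$ by $We^W=2\sigma^2e^{-2m}x_u^2$. Substitute $V=m+W/2+h$, as is done in \cite{AJR16} for the Laplace transform of the lognormal distribution. Then $x_ue^{-V}=ze^{-h}$ with $z^2=W/(2\sigma^2)$. Replacing $\bPhi(x)$ by its upper bound $(2\pi)^{-1/2}x^{-1}e^{-x^2/2}$ turns $2\E[\bPhi(x_ue^{-V})]$ into
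\[
  \frac{e^{-(W^2+2W)/(8\sigma^2)}}{\pi\sigma z}\int_{\RR}\exp\Bigl(h-\frac{h^2}{2\sigma^2}-\frac{W}{4\sigma^2}(e^{-2h}-1+2h)\Bigr)\,dh.
\]
By Laplace's method, the integral is equivalent to $\sigma\sqrt{2\pi/W}$, and the range $|h|>1$ is negligible. On $|h|\le1$, the upper bound for $\bPhi$ is asymptotically exact. This proves the formula for the present choice of $W$. Finally, replacing $x_u^2$ by $2\log(1/u)$ changes $W$ by $O(\log\log(1/u)/\log(1/u))$, and hence changes $W^2+2W$ by $o(1)$.
\end{proof}

\end{document}
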